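\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{condition}{Condition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\PiS}{\Pi_{\mathsf S}}
\newcommand{\PiH}{\Pi_{\mathsf H}}
\newcommand{\Lc}{L^\infty_c}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\tZ}{\tilde Z}
\newcommand{\tW}{\tilde W}
\newcommand{\tU}{\tilde U}
\newcommand{\tP}{\tilde P}
\newcommand{\tS}{\tilde S}
\newcommand{\tA}{\tilde A}
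\newcommand{\st}[1]{\mathsf{#1}}
\DeclareMathOperator{\essinf}{ess\,inf}
\DeclareMathOperator{\esssup}{ess\,sup}
\DeclareMathOperator{\supp}{supp}

\title{Risk Measures Compatible with Dynamic Programming\\ under Epistemic Uncertainty: An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an ambiguity-averse Markov decision process, the transition kernel is random and a risk measure scores the resulting random return. Benyamine, Grand-Cl\'ement, Petrik, Jordan and Durmus proved that a non-constant, monotone, law-invariant risk measure satisfies the Bellman equations exactly when it is the essential infimum, the essential supremum or, if the kernel is resampled at each period, the expectation. Their proof rests on the representation theorem for monotone additive statistics. We give a short, self-contained proof under the same hypotheses that needs no representation theorem. The weak law of large numbers shows that a compatible risk measure other than the essential supremum lies below the expectation. By symmetry, one other than the essential infimum lies above it.
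\end{abstract}

\section{Introduction}
Markov decision processes (MDPs) owe their tractability to the Bellman equations \citep{puterman}. When the transition probabilities are uncertain, one has to decide how to score a policy. Common choices are the worst case over the possible kernels \citep{iyengar,nilim,wiesemann}, the average \citep{steimle} and a quantile \citep{delage}. The Bellman equations survive some of these choices and not others.

\citet{source} treat all of them as instances of one model, in which a risk measure $\rho$ is applied to the random return. Their main result (Theorem~4.4 there) is that, among monotone law-invariant risk measures, only the worst case, the best case and the mean can satisfy the Bellman equations. Their proof first shows that $\rho$ is homogeneous, additive and multiplicative. It then extends $\rho$ to variables with non-convex support and invokes the theorem of \citet{mu} to write the extension as a mixture of entropic risk measures. A dilation argument reduces the mixing measure to three atoms, and a system of quadratic equations reduces it to one.

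Our {\bf contributions} are as follows.
\begin{itemize}
\item We replace everything after the first of these steps by one inequality. If $\tY$ takes values in $[0,1]$ and $\tW$ has support $[0,1]$, then
\begin{equation}\label{eq:key}
\rho(\tY)\le \E(\tY)+\rho(\tW)^k\qquad\text{for all }k\ge1 .
\end{equation}
Hence either $\rho(\tW)=1$ for all such $\tW$, in which case $\rho=\esssup$, or $\rho\le\E$. Reversing signs finishes the classification.
\item We shorten the first step, using a periodicity argument to show that $\rho$ fixes constants.
\item We also prove the converse implication, which \citet{source} take from the literature, so that both directions can be checked here.
\end{itemize}
Sections~\ref{sec:prelim} and~\ref{sec:model} set up the model and Section~\ref{sec:main} states the results. The proofs are in Appendices~\ref{app:algebra}--\ref{app:theorem}, with the new argument in Appendix~\ref{app:dichotomy}. Appendix~\ref{app:related} discusses earlier work and the origin of each idea.

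\paragraph{Notations}
We follow the notation of \citet{source}. Random variables carry a tilde. $\Lc$ is the set of bounded real random variables whose support is an interval (possibly a point), and $\Lc([0,1])$ consists of those with values in $[0,1]$. We write $\tX^{(n)}$ for the average of $n$ independent copies of $\tX$, and $\Delta(\cS)$ for the probability distributions on $\cS$. Vectors are compared coordinate by coordinate.

\section{Preliminaries}\label{sec:prelim}
\subsection{Nominal MDPs}
Fix finite sets $\cS$ of states and $\cA$ of actions, rewards $r\in\R^{\cS\times\cA\times\cS}$ and a discount factor $\gamma\in[0,1)$. A kernel is an element of $\Delta(\cS)^{\cS\times\cA}$. Let $\PiH$ be the randomized history-dependent policies and $\PiS=\Delta(\cA)^{\cS}$ the stationary ones. If the kernel $P_t$ is used at period $t$, the value of $\pi\in\PiH$ from state $s$ is
\[
V^{\pi,(P_t)}(s)=\E_s^{\pi,(P_t)}\Big(\sum_{t\ge0}\gamma^t r(\tS_t,\tA_t,\tS_{t+1})\Big).
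\]
For $\pi\in\PiS$, a kernel $P$ and $v\in\R^{\cS}$, put
\[
T^{\pi,P}v(s)=\sum_{a,s'}\pi(s,a)P(s,a,s')\big(r(s,a,s')+\gamma v(s')\big).
\]

\subsection{Risk measures}\label{sec:risk}
A risk measure $\rho$ assigns a real number to each bounded random variable. Only its restriction to $\Lc$ will matter, and all properties below refer to that restriction. We call $\rho$ {\bf law-invariant} if $\rho(\tX)$ is determined by the law of $\tX$, and {\bf monotone} if $\tX\le\tY$ a.s.\ implies $\rho(\tX)\le\rho(\tY)$.

Formally, \citet{source} define $\rho$ on the sample space of each MDP instance and require law-invariance across instances. The sample space of Example~\ref{ex:loop} below carries a uniform variable $\tU$, and hence a variable $F^{-1}(\tU)$ with any prescribed distribution function $F$. A law-invariant $\rho$ is therefore a function of laws, and we may apply it to variables defined on any space. We use two standard facts.
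\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} If $g$ is continuous and $\tX$ has compact support, then $\supp g(\tX)=g(\supp\tX)$. The joint support of independent variables is the product of their supports. Since continuous maps preserve connectedness, a continuous function of finitely many independent elements of $\Lc$ is again in $\Lc$.
\item\label{F2} Let $\rho$ be monotone and law-invariant, and let $\tX,\tY\in\Lc$. If $\bP(\tX>t)\le\bP(\tY>t)$ for all $t\in\R$, then $\rho(\tX)\le\rho(\tY)$. Indeed, $F_{\tX}^{-1}(\tU)\le F_{\tY}^{-1}(\tU)$.
\end{enumerate}

\section{Ambiguity-averse MDPs}\label{sec:model}
\subsection{Definition and example}
An \emph{ambiguity-averse MDP} consists of $\cS,\cA,r,\gamma$ and a probability distribution $\nu$ on kernels. (The initial distribution plays no role here.) The random sequence $(\tP_t)_{t\in\N}$ is {\bf static} if one kernel is drawn from $\nu$ and used forever. It is {\bf resampled} if the $\tP_t$ are independent draws from $\nu$. The class $\cM_c$ contains the instances in which $\nu$ has convex support and the blocks $\tP_0(s,\cdot,\cdot)$, $s\in\cS$, are independent. The value functions attached to $\rho$ are
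\[
V^{\pi,\nu,\rho}(s)=\rho\big(V^{\pi,(\tP_t)}(s)\big),\qquad V^{\nu,\rho}(s)=\sup_{\pi\in\PiH}V^{\pi,\nu,\rho}(s).
\]

\begin{example}[\citealp{source}]\label{ex:loop}
Take one action, two states and $\gamma=1/2$. The state $\st{End}$ is absorbing and pays $0$. The state $\st{Start}$ pays $1$, returns to itself with probability $\tU$, and otherwise moves to $\st{End}$, where $\tU$ is uniform on $[0,1]$. This instance is in $\cM_c$.
\end{example}

\subsection{Dynamic programming}
The Bellman operators attached to $\rho$ are
\[
T^{\pi,\nu,\rho}v(s)=\rho\big(T^{\pi,\tP_0}v(s)\big),\qquad T^{\nu,\rho}v(s)=\sup_{\pi\in\PiS}T^{\pi,\nu,\rho}v(s).
\]
Each of the next two conditions has a static version and a resampled version.

\begin{condition}[Policy evaluation]\label{c:PE}
$V^{\pi,\nu,\rho}=T^{\pi,\nu,\rho}V^{\pi,\nu,\rho}$ for all instances in $\cM_c$ and all $\pi\in\PiS$.
\end{condition}
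\begin{condition}[Optimality]\label{c:PO}
$V^{\nu,\rho}=T^{\nu,\rho}V^{\nu,\rho}$ for all instances in $\cM_c$.
\end{condition}
An instance with one action has one policy, so on such an instance the two conditions impose the same equation.

\begin{example}[Example~\ref{ex:loop}, continued]\label{ex:fail}
With static kernels and $\rho=\E$, the value of $\st{End}$ is $0$ and that of $\st{Start}$ is $v=\E\big(1/(1-\tU/2)\big)=2\log2$. The Bellman equation would require $v=1+v/4$, that is, $v=4/3$. So the expectation satisfies neither condition for static kernels.
\end{example}

\section{Main Results}\label{sec:main}
\subsection{Dynamic programming compatibility}
We need three algebraic consequences of dynamic programming. All come from the Bellman equation at a single state of a five-state instance.

\begin{proposition}\label{p:algebra}
Let $\rho$ be law-invariant and non-constant on $\Lc$. Suppose that it satisfies Condition~\ref{c:PE} or Condition~\ref{c:PO}, for static or for resampled kernels. Then for every $\tX\in\Lc$:
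\begin{enumerate}[label=\textup{(P\arabic*)}]
\item\label{P1} $\rho(c+a\tX)=c+a\rho(\tX)$ for all $c\in\R$ and $a\ge0$. In particular, $\rho(c)=c$.
\item\label{P2} $\rho(\tX^{(n)})=\rho(\tX)$ for all $n\ge1$.
\item\label{P3} $\rho(\tZ\tX)=\rho\big(\tZ\rho(\tX)\big)$ for all $\tZ\in\Lc([0,1])$ independent of $\tX$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:algebra}. The next proposition makes no reference to MDPs, and it is the new step.

\begin{proposition}\label{p:dichotomy}
Let $\rho$ be law-invariant and monotone on $\Lc$, and let it satisfy \ref{P1}--\ref{P3}. Then, as functions on $\Lc$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item either $\rho=\esssup$ or $\rho\le\E$;
\item either $\rho=\essinf$ or $\rho\ge\E$.
\end{enumerate}
\end{proposition}

The idea behind \eqref{eq:key}, and hence behind (a), is the following. By \ref{P2} we may replace $\tY$ by a long average, which exceeds $\E(\tY)+\varepsilon$ only with tiny probability. A variable $\tW$ with support $[0,1]$ is close to $1$ with some fixed positive probability. Adding $\tW$ to the constant $\E(\tY)+\varepsilon$ therefore covers the exceptional event, at a cost of $\rho(\tW)$. Multiplying $k$ independent copies of $\tW$ keeps the support equal to $[0,1]$ and, by \ref{P3}, lowers the cost to $\rho(\tW)^k$. Appendix~\ref{app:dichotomy} gives the details.

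A risk measure that is neither $\esssup$ nor $\essinf$ thus lies both below and above $\E$. This is the difficult direction of the following theorem.

\begin{theorem}[{\citealp[Theorem~4.4]{source}}]\label{t:main}
Let $\rho$ be law-invariant, monotone and non-constant on $\Lc$.
\begin{enumerate}
\item For static kernels, each of Conditions~\ref{c:PE} and~\ref{c:PO} holds if and only if the restriction of $\rho$ to $\Lc$ is $\essinf$ or $\esssup$.
\item For resampled kernels, each of Conditions~\ref{c:PE} and~\ref{c:PO} holds if and only if the restriction of $\rho$ to $\Lc$ is $\essinf$, $\esssup$ or $\E$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:theorem}.

\subsection{Discussion}
\paragraph{Main takeaways}
The original proof describes all monotone additive risk measures and only then uses multiplicativity to discard almost all of them. Using multiplicativity at the outset makes that description unnecessary. Every variable in our argument stays in $\Lc$, so $\rho$ does not have to be extended either. The only limit theorem used to prove necessity is the weak law of large numbers for bounded variables, which follows from Chebyshev's inequality.

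\paragraph{Limitations and assumptions}
Our hypotheses are exactly those of the original theorem. We do not assume that $\rho$ is normalized, translation-invariant or continuous. The method does not recover the theorem of \citet{mu}, because it depends on \ref{P3}.

\paragraph{Continuity in place of monotonicity}
Proposition~\ref{p:algebra} does not assume monotonicity, so it also supports the second characterization of \citet[Theorem~4.5]{source}, by their own argument. The Wasserstein distance $W^1$ between $\tX^{(n)}$ and the constant $\E(\tX)$ is $\E|\tX^{(n)}-\E(\tX)|$, which tends to $0$. Thus \ref{P1} and \ref{P2} force a $W^1$-continuous $\rho$ to equal $\E$. This is admissible for resampled kernels (Appendix~\ref{app:suff}) and not for static ones (Example~\ref{ex:fail}).

\section{Conclusion}
Under epistemic uncertainty, the Bellman equations make a law-invariant risk measure compatible with averages and products of independent variables. For a monotone risk measure, comparing a long average with a long product then leaves only the worst case, the best case and the mean.

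\appendix

\section{Proof of Proposition~\ref{p:algebra}}\label{app:algebra}
By \ref{F1}, every variable to which $\rho$ is applied in Appendices~\ref{app:algebra} and~\ref{app:dichotomy} belongs to $\Lc$.

\paragraph{Step 1: one Bellman equation.}
Let $\tX,\tY\in\Lc$ and $\tZ\in\Lc([0,1])$ be independent, let $c\in\R$ and $\gamma\in[0,1)$, and choose $b>0$ with $|\tX|,|\tY|\le b$. Consider the one-action instance below, in which $\st{Up}$ and $\st{Down}$ are absorbing and pay $0$.
\begin{center}
\begin{tabular}{llll}
\toprule
From & To & Probabilities & Rewards\\
\midrule
$\st{Start}$ & $\st{Left},\ \st{Right}$ & $\tZ,\ \ 1-\tZ$ & $c,\ \ c$\\
$\st{Left}$ & $\st{Up},\ \st{Down}$ & $(b+\tX)/(2b),\ \ (b-\tX)/(2b)$ & $b,\ \ -b$\\
$\st{Right}$ & $\st{Up},\ \st{Down}$ & $(b+\tY)/(2b),\ \ (b-\tY)/(2b)$ & $b,\ \ -b$\\
\bottomrule
\end{tabular}
\end{center}
The rows of the kernel are independent, and its support is an affine image of a product of three intervals. So the instance is in $\cM_c$.

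With static kernels, the random values of $\st{Left}$, $\st{Right}$ and $\st{Start}$ are $\tX$, $\tY$ and $c+\gamma(\tZ\tX+(1-\tZ)\tY)$. With resampled kernels each of them has the same law as in the static case: the value of $\st{Start}$ uses $\tZ$ from period $0$ and $(\tX,\tY)$ from period $1$, and these are still independent. In both models, the Bellman equation at $\st{Start}$ is therefore
\begin{equation}\label{eq:bellman}
\rho\Big(c+\gamma\big(\tZ\tX+(1-\tZ)\tY\big)\Big)=\rho\Big(c+\gamma\big(\tZ\rho(\tX)+(1-\tZ)\rho(\tY)\big)\Big).
\end{equation}
The case $\tZ=1$ reads
\begin{equation}\label{eq:one}
\rho(c+\gamma\tX)=\rho\big(c+\gamma\rho(\tX)\big).
\end{equation}

\paragraph{Step 2: $\rho$ fixes constants.}
Suppose that $d=\rho(x)-x\neq0$ for some $x\in\R$. Taking $\tX=x$ and $c=u-\gamma x$ in \eqref{eq:one} gives $\rho(u)=\rho(u+\gamma d)$ for all $u\in\R$ and $\gamma\in[0,1)$. A function on $\R$ with a whole interval of periods is constant, so $\rho$ is constant on $\R$. But \eqref{eq:one} also gives $\rho(\tX)=\rho\big(\tfrac12\rho(2\tX)\big)$. Hence $\rho$ is constant on $\Lc$, contrary to the hypothesis.

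\paragraph{Step 3: the three properties.}
Now \eqref{eq:one} says that $\rho(c+\gamma\tX)=c+\gamma\rho(\tX)$ for $\gamma\in[0,1)$. Given $a\ge0$, pick $\gamma\in(0,1)$ with $\gamma a<1$. Then
\[
\gamma\rho(c+a\tX)=\rho(\gamma c+\gamma a\tX)=\gamma c+\gamma a\rho(\tX),
\]
which is \ref{P1}. We can therefore cancel $c$ and $\gamma$ in \eqref{eq:bellman}:
\[
\rho\big(\tZ\tX+(1-\tZ)\tY\big)=\rho\big(\tZ\rho(\tX)+(1-\tZ)\rho(\tY)\big).
\]
Taking $\tZ=1/n$ and $\tY=\tX^{(n-1)}$ independent of $\tX$ gives \ref{P2} by induction. Taking $\tY=0$ gives \ref{P3}.\qed

\section{Proof of Proposition~\ref{p:dichotomy}}\label{app:dichotomy}
\paragraph{Step 1: a comparison.}
Let $\tY\in\Lc([0,1])$ and let $\tW$ have support $[0,1]$. We claim that
\begin{equation}\label{eq:compare}
\rho(\tY)\le\E(\tY)+\rho(\tW).
\end{equation}
Fix $\varepsilon>0$, and put $m=\E(\tY)+\varepsilon$ and $\delta=\bP(\tW>1-\varepsilon)>0$. By the weak law of large numbers, there is an $n$ with $\bP(\tY^{(n)}>m)\le\delta$. Then
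\[
\bP(\tY^{(n)}>t)\le\bP(m+\tW>t)\qquad\text{for all }t\in\R.
\]
Indeed, the right side is $1$ if $t<m$, and the left side is $0$ if $t\ge1$. If $m\le t<1$, the left side is at most $\delta$, and the right side is at least $\delta$ because $t-m<1-\varepsilon$. By \ref{P2}, \ref{F2} and \ref{P1},
\[
\rho(\tY)=\rho(\tY^{(n)})\le\rho(m+\tW)=\E(\tY)+\varepsilon+\rho(\tW).
\]
Letting $\varepsilon\to0$ proves \eqref{eq:compare}.

\paragraph{Step 2: proof of (a).}
Suppose that $\rho$ differs from $\esssup$ at some variable in $\Lc$. By \ref{P1} this variable is not constant, and after an increasing affine change it becomes a variable $\tW$ with support $[0,1]$ and $\rho(\tW)\ne1$. Monotonicity gives $0\le\rho(\tW)<1$.

A product of $k$ independent copies of $\tW$ has support $[0,1]$ by \ref{F1}. Its risk is $\rho(\tW)^k$, by \ref{P3}, \ref{P1} and induction. Applying \eqref{eq:compare} to this product gives \eqref{eq:key}, and letting $k\to\infty$ gives $\rho(\tY)\le\E(\tY)$ on $\Lc([0,1])$. By \ref{P1}, this holds on all of $\Lc$.

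\paragraph{Step 3: proof of (b).}
The risk measure $\hat\rho(\tX)=-\rho(-\tX)$ is law-invariant and monotone, and it inherits \ref{P1} and \ref{P2}. It also inherits \ref{P3}, since
\[
\hat\rho(\tZ\tX)=-\rho\big(\tZ\rho(-\tX)\big)=\hat\rho\big(\tZ\hat\rho(\tX)\big).
\]
Statement (a) for $\hat\rho$ is statement (b) for $\rho$.\qed

\section{Proof of Theorem~\ref{t:main}}\label{app:theorem}
\subsection{Necessity}
If either condition holds for either model of kernels, Propositions~\ref{p:algebra} and~\ref{p:dichotomy} show that $\rho$ is $\essinf$, $\esssup$ or $\E$ on $\Lc$. For static kernels, Example~\ref{ex:fail} excludes $\E$.\qed

\subsection{Sufficiency}\label{app:suff}
This direction is classical, and we include the usual verification argument. Fix an instance in $\cM_c$. The set $K=\supp\nu$ is a product $\prod_s K_s$ of compact convex sets $K_s\subseteq\Delta(\cS)^{\cA}$. The support $\cK$ of the sequence $(\tP_t)$ consists of the constant sequences in $K$ (static case) or of all sequences in $K$ (resampled case). In both cases it is compact and connected in the product topology.

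The map $(P_t)\mapsto V^{\pi,(P_t)}(s)$ is a uniform limit of polynomials, so it is continuous. By \ref{F1}, $V^{\pi,(\tP_t)}(s)$ is in $\Lc$, and its essential infimum and supremum are the minimum and maximum of this map over $\cK$. The same holds for $T^{\pi,\tP_0}v(s)$, with $K$ in place of $\cK$. In particular, the two conditions involve $\rho$ only on $\Lc$.

For any $v\in\R^{\cS}$, $\pi\in\PiH$ and $(P_t)$, telescoping the terms $\gamma^tv(\tS_t)$ and conditioning on the history gives
\begin{equation}\label{eq:telescope}
V^{\pi,(P_t)}(s)-v(s)=\sum_{t\ge0}\gamma^t\,\E_s^{\pi,(P_t)}\Big(T^{\tilde\sigma_t,P_t}v(\tS_t)-v(\tS_t)\Big).
\end{equation}
Here $\tilde\sigma_t\in\PiS$ plays at $\tS_t$ the action distribution that $\pi$ prescribes after the observed history. If $\pi$ is stationary, we take $\tilde\sigma_t=\pi$.

Let $\rho$ be $\essinf$ or $\esssup$. The operators $T^{\pi,\nu,\rho}$ and $T^{\nu,\rho}$ are obtained from the $T^{\pi,P}$ by coordinatewise minima and maxima, so they are $\gamma$-contractions in the sup norm. Since $T^{\pi,P}v(s)$ depends only on $\pi(s,\cdot)$ and $P(s,\cdot,\cdot)$, and $\PiS$ and $K$ are compact products, all these extrema are attained simultaneously in all states.

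\paragraph{Condition~\ref{c:PE}.}
Let $\pi\in\PiS$ and let $v$ be the fixed point of $T^{\pi,\nu,\rho}$. For $\rho=\essinf$ we have $T^{\pi,P}v\ge v$ for all $P\in K$, with equality for some $P^\star\in K$. By \eqref{eq:telescope}, $V^{\pi,(P_t)}\ge v$ on $\cK$, with equality at the constant sequence $P^\star$. Thus $V^{\pi,\nu,\rho}=v$. For $\rho=\esssup$, reverse the inequalities.

\paragraph{Condition~\ref{c:PO}.}
Let $v$ be the fixed point of $T^{\nu,\rho}$, and choose $\pi^\star\in\PiS$ with $T^{\pi^\star,\nu,\rho}v=v$. The previous paragraph gives $V^{\pi^\star,\nu,\rho}=v$. It remains to show that $V^{\pi,\nu,\rho}\le v$ for every $\pi\in\PiH$.

For $\rho=\esssup$ we have $T^{\sigma,P}v\le v$ for all $\sigma\in\PiS$ and $P\in K$, so \eqref{eq:telescope} gives $V^{\pi,(P_t)}\le v$ on all of $\cK$. For $\rho=\essinf$ we use the minimax theorem: a bilinear function on a product of two nonempty compact convex subsets of Euclidean spaces satisfies $\max\min=\min\max$ \citep[see][]{sion}. Applied on $\Delta(\cA)\times K_s$ for each $s$, it yields $P^\star\in K$ with $T^{\sigma,P^\star}v\le v$ for all $\sigma\in\PiS$. Then \eqref{eq:telescope} gives $V^{\pi,(P_t)}\le v$ at the constant sequence $P^\star$, which bounds the minimum over $\cK$.

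\paragraph{The expectation with resampled kernels.}
Let $\bar P=\E(\tP_0)$. Under any $\pi\in\PiH$, the probability of a finite trajectory is a constant times a product of entries $\tP_t(s_t,a_t,s_{t+1})$, one for each period. By independence, its expectation is the probability of that trajectory under $\bar P$. Hence $V^{\pi,\nu,\E}$ is the value of $\pi$ under the fixed kernel $\bar P$. Also $T^{\pi,\nu,\E}=T^{\pi,\bar P}$ by linearity. Both conditions thus reduce to the nominal Bellman equations for $\bar P$, which are the case $\nu=\delta_{\bar P}$ of what we have just proved.\qed

\section{Connection with previous work}\label{app:related}
\paragraph{The original proof}
The model, Theorem~\ref{t:main} and Examples~\ref{ex:loop} and~\ref{ex:fail} are due to \citet{source}. So is the content of Proposition~\ref{p:algebra}. They obtain the case $c=0$ of \eqref{eq:bellman} from a seven-state instance, of which ours is a trimmed version, and they show that $\rho$ fixes constants through an injectivity lemma. Keeping the free reward $c$ is what lets us use periodicity instead. They also combine \ref{P2} with the law of large numbers, but only under $W^1$-continuity. What we add is the comparison \eqref{eq:compare} and its amplification by products, which allow the law of large numbers to be used with no continuity assumption.

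\paragraph{Uniformly optimal policies}
In later work on static kernels, \citet[Theorem~4.9]{followup} show that only $\essinf$ and $\esssup$ guarantee uniformly optimal stationary policies. Their argument uses maxima of independent copies. It assumes in addition that $\rho$ is normalized, non-expansive, and left- or right-continuous at constants. Their Proposition~D.2 treats the Bellman equations under the same additional assumptions, and they quote \citet{source} for the general case. We know of no earlier proof of the full theorem other than the original one.

\paragraph{Additive and multiplicative functionals}
Bounding an additive functional by a stochastic-dominance comparison with a suitably chosen auxiliary variable is a central idea in \citet{mu} and \citet{fritz}. Our comparison is much cruder than theirs. It loses the term $\rho(\tW)$, which is acceptable only because products make that term small. Passing to independent products is a form of the tensor power trick. \citet{aubrun} use this trick, together with Cram\'er's theorem, to characterize the $L_p$ norms by multiplicativity; see also \citet{leinster} for power means. None of these results is used in our proofs.

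\paragraph{Robust and optimistic MDPs}
The arguments of Appendix~\ref{app:suff} are standard. See \citet{iyengar}, \citet{nilim} and \citet{wiesemann} for the worst case, \citet{givan} for the best case, and \citet{xu} for the expectation with resampled kernels.

\end{document}
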